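\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\newcommand{\Erw}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\oF}{\overline F}
\allowdisplaybreaks

\title{Rates of escape for random difference equations\\ in the contractive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n=M_nX_{n-1}+Q_n$, where the $(M_n,Q_n)$ are independent and identically distributed, $M_n>0$, $Q_n\ge0$ and $M_1\cdots M_n\to0$ a.s. Alsmeyer, Buraczewski and Iksanov gave tail conditions under which this chain does, or does not, fall below a fixed level infinitely often. We decide the same question for arbitrary nondecreasing sequences of levels, by a series test that requires no moment, tail or regularity condition. We then evaluate the series. In particular, under exactly the hypotheses of their transience theorem, we obtain an explicit formula for $\liminf(\log X_n)/b_n$ for every sequence $b_n\uparrow\infty$.
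\end{abstract}

\section{Introduction}

Let $(M_n,Q_n)_{n\ge1}$ be independent copies of a random vector $(M,Q)$ whose components $M>0$ and $Q\ge0$ may depend on each other in any way. Given an independent initial value $X_0\ge0$, the random difference equation (RDE)
\[
X_n\ :=\ M_nX_{n-1}+Q_n,\qquad n\ge1,
\]
defines a Markov chain. We work throughout in the \emph{contractive case}
\begin{equation}\label{contr}
\Pi_n\ :=\ M_1\cdots M_n\ \to\ 0\quad\text{a.s.}\qquad(\Pi_0:=1).
\end{equation}
Put $F(t):=\Prob(\log Q\le t)$, $\oF:=1-F$ and
\[
s_*:=\liminf_{t\to\infty}t\oF(t),\qquad s^*:=\limsup_{t\to\infty}t\oF(t),\qquad \mu:=-\Erw\log M,
\]
the last one whenever it exists.

Goldie and Maller \cite{GM} characterized positive recurrence. For the case where it fails and $0<\mu\le\infty$, Alsmeyer, Buraczewski and Iksanov \cite[Theorem 3.1]{ABI} proved that
\begin{equation}\label{ABI}
(X_n)_{n\ge0}\text{ is null recurrent if }s^*<\mu,\text{ and transient if }s_*>\mu.
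\end{equation}
This extended work of Kellerer \cite{Kel} and of Zeevi and Glynn \cite{ZG} on constant $M$. Zerner \cite{Zer} found that recurrence is equivalent to
\begin{equation}\label{Zer}
\sum_{n\ge0}\prod_{k=0}^nF(b+\mu k)=\infty\quad\text{for large }b
\end{equation}
if $M$ is constant, and also for light-tailed $\log M$ under a regularity condition on $F$. Functional limit theorems were obtained in \cite{BI}, the return times for constant $M$ were analyzed in \cite{DHKW}, and oscillating $\Pi_n$ is the subject of \cite{AI}.

Transience says that $X_n\to\infty$ a.s., but not how fast. Our purpose is to determine all nondecreasing sequences $(x_n)$ such that $X_n\le x_n$ infinitely often (i.o.). The recurrence problem is the case of constant sequences. Theorem \ref{T1} shows, under \eqref{contr} alone, that the answer depends on the divergence of the single series
\[
\sum_{n\ge1}\frac{\Prob(X_n\le x_n)}{\sum_{k=0}^n\Prob(X_k\le x_n)}\qquad(X_0=0).
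\]
Theorem \ref{T2} expresses the rate of escape through $F$ and the truncated means of $\log M$ in the entire transient range of \eqref{ABI}. For instance, if $t\oF(t)\to s\in(\mu,\infty)$, then
\[
\liminf_{n\to\infty}\frac{\log(n^{-1}\log X_n)}{\log\log n}\ =\ -\frac{\mu}{s-\mu}\quad\text{a.s.}
\]
Theorem \ref{T3} gives an explicit test that includes the boundary case $s=\mu$, and Proposition \ref{P4} quantifies the recurrent half of \eqref{ABI}.

Tests of this kind originate with Dvoretzky and Erd\H os \cite{DE}. The closest relative of Theorem \ref{T1} is the Robbins--Siegmund criterion for partial maxima of iid variables, in the form proved by Klass \cite{Kla}. Lower envelopes were also studied by Chaumont and Pardo \cite{CP} for positive self-similar Markov processes, and by Popov \cite{Pop} for processes with slowly decaying return probabilities. We know of no earlier such test for transient RDE.

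Section \ref{sec:back} fixes notation and Section \ref{sec:res} contains the results. They are proved in Section \ref{sec:proofs}, on the basis of the lemmata in Sections \ref{sec:comp} and \ref{sec:tail}. Section \ref{sec:ex} is devoted to examples.

\section{Theoretical background}\label{sec:back}

The initial value contributes only the term $\Pi_nX_0\to0$ to $X_n$. In all definitions and proofs we therefore take $X_0=0$, while the almost sure assertions of Section \ref{sec:res} hold for any $X_0$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the law of $(M,Q)$ and on parameters that have been fixed, but never on times or levels. We write $f\asymp g$ for $cg\le f\le Cg$.

For $0\le n\le m$ put
\[
X_{n,m}:=\sum_{k=n+1}^m\frac{\Pi_m}{\Pi_k}Q_k,\qquad \wh X_n:=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad L_{n,m}:=\{\Pi_m\le\Pi_j\text{ for }n\le j\le m\}.
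\]
Since $X_m=(\Pi_m/\Pi_n)X_n+X_{n,m}$, we have
\begin{equation}\label{split}
X_m\ge X_{n,m},\qquad\text{and}\qquad X_m\le X_n+X_{n,m}\ \text{ on }L_{n,m}.
\end{equation}
For $x\ge0$ define
\[
u_n(x):=\Prob(X_n\le x),\qquad v_n(x):=\Prob(X_n\le x,\,L_{0,n}),\qquad \wh v_n(x):=\Prob(\wh X_n\le x,\,L_{0,n}),
\]
and further
\[
U_n(x):=\sum_{k=0}^nu_k(x),\qquad V_n(x):=\sum_{k=0}^nv_k(x),\qquad a_n(x):=\frac{u_n(x)}{U_n(x)}.
\]
Reversing the order of the first $n$ pairs $(M_k,Q_k)$ gives
\begin{equation}\label{rev}
u_n(x)=\Prob(\wh X_n\le x),\qquad v_n(x)=\Prob\Big(\wh X_n\le x,\ \max_{j\le n}\Pi_j\le1\Big).
\end{equation}
Hence $u_n$, $v_n$, $a_n$, $U_n/(n+1)$ and $V_n/(n+1)$ are nonincreasing in $n$, and $a_n\le1/(n+1)$.

Let $\sigma:=\inf\{n\ge1:\Pi_n\le1\}$. By the same reversal, $\Prob(\sigma>n)$ is the probability that $n$ is a strict ascending ladder epoch of $(\log\Pi_k)$. These epochs are defective by \eqref{contr}, so $\Erw\sigma<\infty$.

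\begin{Lemma}\label{ladder}
For all $n$ and $x$ we have $u_n(x)\le\sum_{j=0}^nv_j(x)\Prob(\sigma>n-j)$, and the same holds with $\wh v_j$ in place of $v_j$. In particular, $V_n\le U_n\le\Erw\sigma\,V_n$.
\end{Lemma}

\begin{proof}
Let $j$ be the last index at which $\Pi_0,\dots,\Pi_n$ is minimal. Then $L_{0,j}$ occurs, $\Pi_i>\Pi_j$ for $j<i\le n$, $X_j\le X_n$ and $\wh X_j\le\wh X_n$. Sum over $j$ and use independence.
\end{proof}

Finally, $X_n-X_{j,n}\to0$ a.s.\ for each fixed $j$. By Kolmogorov's zero-one law, $\liminf X_n/x_n$ is thus a.s.\ constant for every positive nondecreasing sequence $(x_n)$.

\section{Results}\label{sec:res}

\begin{Theorem}\label{T1}
Assume \eqref{contr}. There is $x^*<\infty$, depending only on the law of $(M,Q)$, such that every positive nondecreasing sequence $(x_n)$ with $\lim x_n>x^*$ satisfies
\[
\Prob(X_n\le x_n\text{ i.o.})\ =\ \begin{cases}1,&\text{if }\sum_na_n(x_n)=\infty,\\ 0,&\text{if }\sum_na_n(x_n)<\infty.\end{cases}
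\]
If $x_n\to\infty$, then $\liminf X_n/x_n$ is a.s.\ equal to $0$ in the first case and to $\infty$ in the second.
\end{Theorem}

To evaluate the series, suppose that $0<\mu<\infty$ and put $\xi:=-\log M$. For a centering sequence $(m_k)_{k\ge0}$ let
\[
\pi_n(b):=\prod_{k=0}^{n-1}F(b+m_k),\qquad p_n(b):=\frac{\pi_n(b)}{\sum_{k=0}^n\pi_k(b)}.
\]
When $\xi$ is merely integrable we use truncated means. Let $A(t):=\Erw\xi\1_{\{|\xi|\le t\}}$, fix $j_0$ such that $\mu/2\le A(t)\le2\mu$ for $t\ge j_0$, and put
\begin{equation}\label{cent}
m_k:=\sum_{j=1}^kA(j\vee j_0).
\end{equation}

\begin{Theorem}\label{T2}
Let $0<\mu<s_*\le\infty$, let $m_k$ be given by \eqref{cent}, and let $0<b_n\uparrow\infty$.
\begin{itemize}
\item[(a)] With $\inf\emptyset:=\infty$,
\[
\liminf_{n\to\infty}\frac{\log X_n}{b_n}\ =\ \inf\Big\{t>0:\sum_{n\ge1}p_n(tb_n)=\infty\Big\}\quad\text{a.s.}
\]
\item[(b)] Suppose also that $\oF(t)=O(\oF(2t))$ as $t\to\infty$, which is automatic if $s^*<\infty$. Then
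\begin{equation}\label{test}
\Prob(\log X_n\le b_n\text{ i.o.})\ =\ \begin{cases}1,&\text{if }\sum_np_n(b_n)=\infty,\\ 0,&\text{if }\sum_np_n(b_n)<\infty.\end{cases}
\end{equation}
\end{itemize}
\end{Theorem}

The additional condition in (b) cannot be omitted, see Example \ref{counter}.

\begin{Cor}\label{cor}
If $0<\mu<s_*\le\infty$, then
\[
\frac{(\log n)^\kappa}{n}\log X_n\ \to\ \infty\quad\text{a.s.\ for every }\kappa>\frac{\mu}{s_*-\mu}.
\]
If moreover $s^*<\infty$ and $\kappa<\mu/(s^*-\mu)$, then the lower limit of this sequence is a.s.\ zero.
\end{Cor}

The next result does not require $s_*>\mu$, but it needs more than a first moment.

\begin{Theorem}\label{T3}
Let $0<\mu<\infty$ and $m_k=\mu k$, and assume one of the following conditions:
\begin{itemize}
\item[(C1)] $s^*<\infty$, and $\Erw|\xi|^r<\infty$ for some $r>1\vee(s^*/\mu)$;
\item[(C2)] $\oF(t)=O(t^{-\beta})$ for some $\beta\in(1/2,1)$, and $\Erw\exp(|\xi|^{1/2})<\infty$.
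\end{itemize}
Then there is $b_*$ such that $u_n(e^b)\asymp\pi_n(b)$ uniformly in $n\ge0$ and $b\ge b_*$, and \eqref{test} holds for every nondecreasing $(b_n)$ with $\lim b_n>b_*$.
\end{Theorem}

\begin{Rem}
For constant $b_n$, the test in Theorem \ref{T3} is Zerner's criterion \eqref{Zer}. The one-dimensional form of his theorem for random $M$, as quoted in \cite[Section 3]{ABI}, assumes that $\log M$ is bounded and that either $s_*>\mu$ or $\oF(t)=o(t^{-\beta})$ for some $\beta>2/3$. These two cases fall under Theorem \ref{T2} and (C2), respectively. Zerner also treats nonnegative matrices, which we do not. Outside the hypotheses of Theorems \ref{T2} and \ref{T3}, for instance if $\Erw|\xi|=\infty$, Theorem \ref{T1} still applies, but we do not evaluate its series.
\end{Rem}

In the recurrent range of \eqref{ABI}, the natural quantity is the number of returns.

\begin{Prop}\label{P4}
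Let $Q$ be unbounded and $s^*<\mu\le\infty$. Then, for all large $x$,
\[
\liminf_{n\to\infty}\frac{\log\#\{k\le n:X_k\le x\}}{\log n}\ \ge\ 1-\frac{s^*}{\mu}\quad\text{a.s.}
\]
\end{Prop}

The exponent is optimal, since $U_n(x)=n^{1-s^*/\mu+o(1)}$ if $s_*=s^*$ and (C1) holds. For constant $M$ and $s_*=s^*>0$, much finer information is in \cite{DHKW}. A bounded $Q$ leads to positive recurrence \cite{GM}, so Proposition \ref{P4} and Corollary \ref{cor} strengthen the two halves of \eqref{ABI} without any new hypothesis.

\section{Three comparison lemmata}\label{sec:comp}

In this section we compare $u_n(x)$ at different levels and times, assuming only \eqref{contr}.

\begin{Lemma}\label{doubling}
There is $x_*>0$ such that $u_n(2x)\le Cu_{n+1}(x)$ and $v_n(2x)\le Cv_{n+1}(x)$ for all $x\ge x_*$ and $n\ge0$. Consequently, $u_n(x)$ and $v_n(x)$ are positive for $x\ge x_*$, and $a_n(tx)\asymp a_n(x)$ there for each fixed $t\ge1$.
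\end{Lemma}

\begin{proof}
Choose $\vartheta<1$ and $q>0$ with $\Prob(M\le\vartheta,Q\le q)>0$, and $N\ge1$ with $\vartheta^N\le1/4$. Put $x_*:=2q/(1-\vartheta)$. If $M_k\le\vartheta$ and $Q_k\le q$ for $k\le N$, then $\wh X_{N+n}\le x_*/2+\wh X_n'/4$, where $\wh X'_n$ is formed from the next $n$ pairs. So \eqref{rev} gives $u_{n+1}(x)\ge u_{n+N}(x)\ge cu_n(2x)$, and likewise for $v$.
\end{proof}

\begin{Lemma}\label{mono}
For $x_*\le x\le y$ and $n\ge0$,
\[
a_n(x)\le Ca_n(y)\qquad\text{and}\qquad\frac{v_n(x)}{V_n(x)}\le C\,\frac{v_n(y)}{V_n(y)}.
\]
\end{Lemma}

\begin{proof}
Let $E_j:=\{X_j\le x,\,X_{j,n}\le y\}\cap L_{j,n}$ and $Z:=\sum_{j=0}^n\frac{u_n(x)}{u_j(x)}\1_{E_j}$. Then $\Erw Z=u_n(x)V_n(y)$. By \eqref{split}, $\Prob(E_i\cap E_j)\le u_i(x)u_{j-i}(x)v_{n-j}(y)$ for $i\le j$. Since $u_n\le u_j$, it follows that
\[
\Erw Z^2\ \le\ 2u_n(x)\sum_{i\le j\le n}u_{j-i}(x)v_{n-j}(y)\ \le\ 2u_n(x)U_n(x)V_n(y).
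\]
As $Z>0$ implies $X_n\le2y$, the Cauchy--Schwarz inequality yields $u_n(2y)\ge a_n(x)V_n(y)/2$. Lemmata \ref{ladder} and \ref{doubling} now give the first claim. For the second, use the events $E_j\cap L_{0,j}\subset L_{0,n}$ and the weights $v_n(x)/v_j(x)$. Because $L_{0,j}\subset L_{i,j}$, the same computation gives $v_n(2y)\ge v_n(x)V_n(y)/(2V_n(x))$.
\end{proof}

The third lemma is the key to Theorem \ref{T1}. It shows that $n\mapsto u_n(x)$ cannot drop much faster after time $n$ than it did before. Put
\[
\lambda_n(x):=1-\log(na_n(x))\ \ge\ 1,\qquad n\ge1,\ x\ge x_*.
\]

\begin{Lemma}\label{harnack}
For $x\ge x_*$, $n\ge1$ and $k\ge0$,
\[
u_{n+k}(x)\ \ge\ u_n(x)\exp\big(-C-C\lambda_n(x)k/n\big).
\]
\end{Lemma}

\begin{proof}
Write $\lambda=\lambda_n(x)$ and $h=\lfloor n/(8\lambda)\rfloor$. Fix an integer $h_0\ge1$ with $\sum_{j>h_0/2}\Prob(\sigma>j)\le1/4$. If $h<h_0$, then $k\le8h_0\lambda k/n$, and the claim follows from $u_{n+k}(x)\ge C^{-k}u_n(x)$. Assume therefore that $h\ge h_0$, so that $h\ge n/(16\lambda)$. Put $\underline\Pi_n:=\min_{0\le j\le n}\Pi_j$.

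\emph{Step 1: inserting a block.} We claim that, for $l\ge0$ and $z,t\ge0$,
\begin{equation}\label{insert}
u_{n+l}(x+t)\ \ge\ \wh v_l(z)\,\Prob(\wh X_n\le x,\ z\underline\Pi_n\le t).
\end{equation}
For $0\le j\le n$, split the first $n+l$ pairs into the block with indices $j+1,\dots,j+l$ and the sequence of the other $n$ pairs. Let $D_j$ be the event that
\begin{itemize}
\item the block, read on its own, realizes $\{\wh X_l\le z\}\cap L_{0,l}$;
\item the other sequence realizes $\{\wh X_n\le x,\,z\underline\Pi_n\le t\}$, and its partial products have their last minimum at $j$.
\end{itemize}
On $D_j$ the product of the multipliers in the block is at most $1$, whence $\wh X_{n+l}\le x+\Pi_jz\le x+t$. Moreover, $\Pi_0,\dots,\Pi_{n+l}$ has its last minimum at $j+l$, so the $D_j$ are disjoint. Their probabilities add up to the right-hand side of \eqref{insert}.

\emph{Step 2: choice of the block.} Let $y:=\min\{z\ge0:u_h(z)\ge1/2\}$. By Lemma \ref{ladder} and the choice of $h_0$, there is $i\in[h/2,h]$ with $\wh v_i(y)\ge c_1:=1/(4\Erw\sigma)$. Put $r:=\lceil2k/h\rceil$. Concatenating $r$ such blocks gives $\wh v_{ri}(ry)\ge c_1^r$. Since $ri\ge k$, Lemma \ref{doubling} and \eqref{insert} imply
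\begin{equation}\label{step2}
C^ru_{n+k}(x)\ \ge\ u_{n+ri}((1+r)x)\ \ge\ c_1^r\,\Prob(\wh X_n\le x,\ y\underline\Pi_n\le x).
\end{equation}

\emph{Step 3: the last probability.} On $\{\wh X_n\le x<y\underline\Pi_n\}$ we have $(\wh X_{j+h}-\wh X_j)/\Pi_j<y$ whenever $j+h\le n$. Each of these inequalities has probability at most $1/2$ and depends only on the pairs with indices in $(j,j+h]$. Let $n_0=\lfloor n/2\rfloor$. The interval $(n_0,n]$ contains at least $4\lambda-1\ge3\lambda$ disjoint intervals of that form, and $u_{n_0}(x)\le2U_n(x)/n\le e^\lambda u_n(x)$. Therefore
\[
\Prob(\wh X_n\le x<y\underline\Pi_n)\ \le\ 8^{-\lambda}u_{n_0}(x)\ \le\ u_n(x)/2.
\]
So the probability in \eqref{step2} is at least $u_n(x)/2$. It remains to note that $r\le1+32\lambda k/n$.
\end{proof}

\section{Tail lemmata}\label{sec:tail}

We now estimate the lower tail of $X_n$ when $0<\mu<\infty$. Put $\xi_k:=-\log M_k$, $\eta_k:=\log Q_k$, $S_k:=\xi_1+\dots+\xi_k$ and $\varphi:=-\log F$. Note that $\oF\le\varphi\le2\oF$ wherever $F\ge1/2$. As in \cite{Kel,Zer,ABI}, we compare $\wh X_n$ with its largest term, and so we introduce
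\[
q_n(b):=\Prob(\eta_{k+1}\le b+S_k\text{ for }0\le k<n).
\]

Fix a level $b$, either of the two centerings, and tolerances $d_k>0$ with $d_0\ge2$. Put $t_k^\pm:=b+m_k\pm d_k$, and assume that $t_k^-\to\infty$ and $F(t_k^-)\ge1/2$ for all $k$. Under $\Prob^\pm$, let the pairs $(\xi_{k+1},\eta_{k+1})$, $k\ge0$, be independent, each with its original law conditioned on $\eta_{k+1}\le t_k^\pm$. These laws are bounded by twice the original one. Define
\[
T:=\inf\{k\ge0:|S_k-m_k|+2\log(k+2)>d_k\}\ge1,\qquad \Delta:=\sum_{k\ge0}\big(\varphi(t_k^-)-\varphi(t_k^+)\big).
\]
Since $m_{k+1}-m_k\ge\mu/2$, we have
\begin{equation}\label{count}
\Delta=\int N(t)\,d(-\varphi)(t),\quad\text{where}\quad N(t):=\#\{k:t_k^-<t\le t_k^+\}\le1+\frac4\mu\max_{k:\,t_k^-<t\le t_k^+}d_k.
\end{equation}

\begin{Lemma}\label{corridor}
For $n\ge1$,
\[
e^{-\Delta}\pi_n(b)\Prob^-(T\ge n)\le u_n(e^b)\le q_n(b)\le e^\Delta\Big(\pi_n(b)+\sum_{k=1}^{n-1}\pi_k(b)\,\Erw^+\big[q_{n-k}(b+S_k);T=k\big]\Big).
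\]
\end{Lemma}

\begin{proof}
The probabilities of the events $E_n^\pm:=\{\eta_{k+1}\le t_k^\pm\text{ for }k<n\}$ lie between $e^{-\Delta}\pi_n(b)$ and $e^\Delta\pi_n(b)$. On $E_n^-\cap\{T\ge n\}$ we have
\[
\wh X_n=\sum_{k<n}e^{\eta_{k+1}-S_k}\le e^b\sum_{k\ge0}(k+2)^{-2}\le e^b.
\]
This gives the first inequality, and the second is clear. The event defining $q_n(b)$ implies $E_n^+$ if $T\ge n$, and $E_k^+$ if $T=k<n$. In the latter case apply the Markov property at time $k$.
\end{proof}

For the rest of the section assume $s_*>\mu$ and use the centering \eqref{cent}. Fix $s\in(\mu,s_*)$ and $1<\gamma<\gamma'<2\wedge(s/\mu)$, and put
\[
w(b):=\frac1{\oF(b)},\qquad \eps_n:=\Erw\Big(1\wedge\frac{|\xi|}n\Big)^\gamma,\qquad\delta(t):=\Erw\Big(1\wedge\frac{\xi^2}{t^2}\Big).
\]
Then $w(b)\uparrow\infty$, and $w(b)\le b/s$ for large $b$. From $0<\Erw|\xi|<\infty$ we get
\[
\sum_n\eps_n<\infty,\qquad\eps_n\ge cn^{-\gamma},\qquad\lim_{t\to\infty}t\delta(t)=0.
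\]
For $D\ge1$, call a level $b$ \emph{$D$-regular} if
\[
w\big(b-w(b)/D\big)\ge w(b)/D\qquad\text{and}\qquad w(b+z)\le Dw(b)+z/s\quad\text{for }0\le z\le b/D.
\]

\begin{Lemma}\label{regular}
(a) If $\oF(t)=O(\oF(2t))$, then there is $D$ such that all large $b$ are $D$-regular.

(b) In general, for each $\eps\in(0,1)$ there is $D$ such that $[b,(1+\eps)b]$ contains a $D$-regular level for all large $b$.
\end{Lemma}

\begin{proof}
(a) For $D\ge2/s$ we have $b-w(b)/D\ge b/2$. Moreover, $w(b/2)\asymp w(b)\asymp w(2b)$.

(b) Put $b_1:=(1+\eps/2)b$ and $\rho:=\eps/(40s)$. If $w(b_1)\ge\rho b$, then $\rho b\le w\le4b/s$ on $[b_1,4b]$. Hence $(1+\eps)b$ is $D$-regular as soon as $D$ is large in terms of $\eps$ and $s$.

Otherwise the restriction $\nu$ of the Stieltjes measure $dw$ to $(b,b_1)$ has mass less than $\rho b$. By the Hardy--Littlewood maximal inequality, the set of $t$ such that $\nu([t-z,t+z])>z/s$ for some $z>0$ has Lebesgue measure at most $6s\rho b<\eps b/6$. So the middle third of $(b,b_1)$ contains a point $b'$ with $|w(b'\pm z)-w(b')|\le z/s$ for $0\le z\le\eps b/6$. As $w(b')<\rho b$, this point is $D$-regular for $D$ large in terms of $\eps$ and $s$.
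\end{proof}

From now on $D$ is fixed and $b$ is a sufficiently large $D$-regular level. We abbreviate $w=w(b)$, $\pi_n=\pi_n(b)$ and $\Lambda_n=-\log\pi_n$.

\begin{Lemma}\label{crude}
For $n\ge1$ and $z\ge0$,
\[
\pi_n\le C\Big(\frac w{w+n}\Big)^{\gamma'}\qquad\text{and}\qquad q_n(b+z)\le C\Big(\frac{w+z}n\Big)^\gamma+C(w+z)\eps_n.
\]
\end{Lemma}

\begin{proof}
The function $\psi(Z):=Z\wedge\frac{Z+b}{D+1}$ is concave, and its right derivative $\psi'$ lies in $[1/(D+1),1]$. The nonincreasing function $\chi:=\psi'/\psi$ equals $1/Z$ for $0<Z<b/D$ and $1/(Z+b)$ for $Z\ge b/D$. Using regularity in the first range and $\oF(t)\ge s/t$ in the second, we find
\begin{equation}\label{kill}
\oF(b+z)\ge s\chi(Z)\qquad\text{whenever }z\ge0\text{ and }Z\ge sDw+z.
\end{equation}
Let $\mu':=s/\gamma'>\mu$, so that $m_k\le C_0+\mu'k$ for some $C_0\ge0$. With $Z:=sDw+C_0$,
\[
\Lambda_n\ \ge\ \sum_{k<n}s\chi(Z+\mu'k)\ \ge\ \gamma'\log\frac{\psi(Z+\mu'n)}{\psi(Z)},
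\]
which proves the first bound.

For the second, note that $\Erw S_N^+/N\to\mu$. Choose $N$ and $\kappa<1$ such that $\nu:=1+\Erw S_N^+$ and $\nu':=\kappa Ns$ satisfy $\gamma\nu<\nu'$. Then choose $R$ such that, with probability at least $\kappa$, both $|S_k|\le R$ and $\eta_k\le R$ for all $1\le k\le N$. Decomposing according to the first violated inequality gives
\begin{equation}\label{block}
1-q_N(y)\ge\kappa N\oF(y+R),\qquad y\ge2R.
\end{equation}
Put
\[
\zeta_j:=1+(S_{jN}-S_{(j-1)N})^+,\qquad Z_j:=sDw+R+z+\zeta_1+\dots+\zeta_j,\qquad Y_j:=\psi(Z_j).
\]
Let $I_j$ be the indicator of the event defining $q_{jN}(b+z)$, and let $\Erw_j$ denote conditional expectation given the first $jN$ pairs. Since $q_N$ is nondecreasing and $Y_{j+1}\ge Y_j$, \eqref{kill} and \eqref{block} show that, for nondecreasing $f\ge0$,
\begin{equation}\label{lyap}
\Erw_j[f(Y_{j+1})I_{j+1}]\ \le\ I_j\big(\Erw_jf(Y_{j+1})-\nu'\psi'(Z_j)f(Y_j)/Y_j\big).
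\end{equation}
By concavity, $Y_{j+1}\le Y_j+\psi'(Z_j)\zeta_{j+1}$. For $f(y)=y$, the right-hand side of \eqref{lyap} is thus at most $I_j(Y_j-c)$, whence $\sum_j\Erw I_j\le CY_0$.

Next take $f(y)=(y\wedge n)^\gamma$. If $Y_j\ge n$, then $f(Y_{j+1})=f(Y_j)$. If $Y_j<n$, the inequality $(y+x)^\gamma\le y^\gamma+\gamma y^{\gamma-1}x+x^\gamma$ gives
\[
f(Y_{j+1})\le f(Y_j)+\gamma Y_j^{\gamma-1}\psi'(Z_j)\zeta_{j+1}+(\zeta_{j+1}\wedge n)^\gamma.
\]
As $\gamma\nu<\nu'$ and $\Erw(\zeta_1\wedge n)^\gamma\le Cn^\gamma\eps_n$, in both cases the right-hand side of \eqref{lyap} is at most $I_j(f(Y_j)+Cn^\gamma\eps_n)$. Summation yields $\Erw f(Y_j)I_j\le Y_0^\gamma+CY_0n^\gamma\eps_n$ for all $j$. For $j=\lfloor n/N\rfloor$ we have $f(Y_j)\ge cn^\gamma$ and $q_n(b+z)\le\Erw I_j$. Finally, $Y_0\le C(w+z)$.
\end{proof}

We now specify the tolerances. Let $K_0$ be the power of $2$ in $(w/2,w]$, and put $K_i:=2^iK_0$, $B_0:=[0,K_0)$ and $B_i:=[K_{i-1},K_i)$ for $i\ge1$. With $\theta:=(1/D)\wedge(\mu/8)$, set
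\[
\ell_i:=1+\Lambda_{K_i},\qquad d_k:=\theta K_i/\ell_i^2\quad\text{for }k\in B_i.
\]
We have $\ell_0\le3$, and $\Lambda_{2k}\le2\Lambda_k$ because $\varphi$ is nonincreasing. Hence $\ell_i\le3+2\Lambda_k$ for $k\ge\min B_i$, and Lemma \ref{crude} gives
\begin{equation}\label{absorb}
\ell_i^8\pi_k\ \le\ C\pi_k^{\gamma/\gamma'}\ \le\ C\Big(\frac w{w+k}\Big)^\gamma,\qquad k\ge\min B_i.
\end{equation}

\begin{Lemma}\label{dev}
These tolerances satisfy the assumptions of Lemma \ref{corridor}. Furthermore, $\Delta\le C$ and $\Prob^\pm(T\in B_i)\le C\ell_i^8K_i\delta(K_i)$ for all $i\ge0$.
\end{Lemma}

\begin{proof}
For $k\in B_0$ we have $t_k^-\ge b-w/D$, and $\oF(b-w/D)\le D/w$. For $k\in B_i$ with $i\ge1$ we have $t_k^-\ge b+m_{K_i/2}-\mu K_i/8\ge b+m_{K_i/4}$. Since $w$ is large, the first assertion follows. By \eqref{count} and the monotonicity of $\varphi$,
\[
\Delta\ \le\ (1+Cw)\varphi(b-w/D)+C\sum_{i\ge1}\frac{K_i}{\ell_i^2}\varphi(b+m_{K_i/4})\ \le\ C+C\sum_{i\ge1}\frac{\Lambda_{K_i/4}-\Lambda_{K_i/8}}{(1+\Lambda_{K_i/4})^2}\ \le\ C.
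\]

Now fix $i$, and write $K=K_i$, $\ell=\ell_i$ and $d=\theta K/\ell^2$. We may assume that $\ell^8K\delta(K)\le c_0$ for a small constant $c_0\le1$, for otherwise there is nothing to prove. Since $\delta(K)\ge\delta(1)/K^2$, this implies $d\ge cK^{3/4}\ge8\log(K+2)$.

Let $L:=\kappa d/\ell$ with a small constant $\kappa\le1$, and let $S'_k:=\sum_{j\le k}\xi_j\1_{\{|\xi_j|\le L\}}$. The $\Prob^\pm$-mean of the $j$th summand differs from $A(L)$ by at most $2L\oF(t^\pm_{j-1})$, and $\sum_{j\le K}\oF(t_{j-1}^\pm)\le\Lambda_K+\Delta\le C\ell$. For $j\le K$, the difference $|A(j\vee j_0)-A(L)|$ is at most $\Erw|\xi|$ if $j\vee j_0\le L$, and at most $K\delta(L)$ otherwise. Using $\delta(L)\le(K/L)^2\delta(K)=(\kappa\theta)^{-2}\ell^6\delta(K)$, we obtain for $k\le K$
\[
|\Erw^\pm S_k'-m_k|\ \le\ CL\ell+K^2\delta(L)\ \le\ (C\kappa+C\kappa^{-2}c_0)d\ \le\ d/2,
\]
where first $\kappa$ and then $c_0$ is chosen small. Thus $T\in B_i$ requires that $|\xi_j|>L$ for some $j\le K$, or that $\max_{k\le K}|S'_k-\Erw^\pm S_k'|>d/4$. By the union bound and Kolmogorov's inequality, this has probability at most $CK\delta(L)\le C\ell^6K\delta(K)$.
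\end{proof}

\begin{Lemma}\label{main}
For all $n\ge1$,
\[
a_n(e^b)\le C(p_n(b)+\eps_n)\qquad\text{and}\qquad p_n(b)\le C(a_n(e^b)+\eps_n).
\]
\end{Lemma}

\begin{proof}
If $n\le w$, then $\pi_n\ge e^{-2}$ and $\Prob^-(T<n)\le\Prob^-(T\in B_0\cup B_1)\le1/2$, because $t\delta(t)\to0$. So $u_n(e^b)\asymp\pi_n\asymp1$ by Lemma \ref{corridor}. Together with Lemma \ref{crude}, this gives
\[
U_n(e^b)\ \asymp\ \sum_{k\le n}\pi_k\ \asymp\ n\wedge w\qquad\text{for all }n\ge1.
\]
It remains to show, for $n>w$, that
\begin{equation}\label{goal}
\pi_n\le Cu_n(e^b)+Cw\eps_n\qquad\text{and}\qquad u_n(e^b)\le C\pi_n+Cw\eps_n.
\end{equation}
Every $B_i$ that meets $[0,n)$ has $K_i\le2n$. Since $w\le2K_i$ and $1<\gamma<2$,
\[
\varrho_n:=\Big(\frac wn\Big)^\gamma\sum_{K_i\le2n}K_i\delta(K_i)\ \le\ \frac{Cw}{n^\gamma}\,\Erw\sum_{K_i\le2n}K_i^\gamma\Big(1\wedge\frac{\xi^2}{K_i^2}\Big)\ \le\ \frac{Cw}{n^\gamma}\,\Erw(|\xi|\wedge n)^\gamma\ =\ Cw\eps_n.
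\]
By Lemma \ref{dev} and \eqref{absorb}, $\pi_n\Prob^-(T<n)\le C\varrho_n$. So the first half of \eqref{goal} follows from Lemma \ref{corridor}.

On $\{T=k\}$ we have $S_k\le m_{k-1}+d_{k-1}+\xi_k\le C(w+k)+|\xi_k|$, and therefore
\[
q_{n-k}(b+S_k)\ \le\ C\Big[\Big(\frac{w+k}n\Big)^\gamma+(w+k)\eps_n+\Big(1\wedge\frac{|\xi_k|}n\Big)^\gamma+|\xi_k|\eps_n\Big].
\]
This follows from Lemma \ref{crude} and $q_{n-k}\le1$ if $k\le n/2$, and it is trivial if $k>n/2$. Insert this bound into the sum in Lemma \ref{corridor}. The first term contributes at most $C\varrho_n$, by Lemma \ref{dev} and \eqref{absorb}. The second contributes at most $Cw\eps_n$, since $(w+k)\pi_k\le Cw$. The last two have $\Prob^+$-mean at most $C\eps_n$, and $\sum_k\pi_k\le Cw$. This proves the second half of \eqref{goal}.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
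We first prove two implications for a nondecreasing sequence with $x_n\ge x_*$ for all $n$. Put $\alpha_n:=a_n(x_n)$.

\smallskip
\emph{Convergence: if $\sum\alpha_n<\infty$, then a.s.\ $X_n>x_n$ eventually.} We begin by showing that
\begin{equation}\label{cluster}
\sum_{k=0}^n\frac{v_k(x_{n+k})}{V_{2n}(x_{n+k})}\ \ge\ c\qquad\text{for all }n\ge1.
\end{equation}
Put $y_k:=x_{n+k}$, $G_k:=V_k/V_{2n}$ and $g_k:=\min_{0\le j\le k}G_k(y_j)$. Then $g_0$ is the first summand in \eqref{cluster}, and $g_n\ge1/2$. Suppose that $g_k>g_{k-1}$, and pick $y\in\{y_0,\dots,y_{k-1}\}$ with $g_{k-1}=G_{k-1}(y)$. By $V_k\le2V_{k-1}$ and Lemma \ref{mono},
\[
g_k-g_{k-1}\le G_k(y)-G_{k-1}(y)=\frac{v_k(y)}{V_{k-1}(y)}\,g_{k-1}\le C\frac{v_k(y_k)}{V_k(y_k)}\,G_k(y_k)=C\frac{v_k(y_k)}{V_{2n}(y_k)}.
\]
Summation over $k$ proves \eqref{cluster}.

Let $\tau:=\inf\{n\ge N:X_n\le x_n\}$. By \eqref{split}, $u_m(2x_m)\ge\sum_{n=N}^m\Prob(\tau=n)v_{m-n}(x_m)$. Divide by $U_m(x_m)$ and sum over $m\ge N$. Lemmata \ref{doubling} and \ref{ladder} together with \eqref{cluster} give
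\[
C\sum_{m\ge N}\alpha_m\ \ge\ \sum_{n\ge N}\Prob(\tau=n)\sum_{k=0}^n\frac{v_k(x_{n+k})}{U_{2n}(x_{n+k})}\ \ge\ c\,\Prob(\tau<\infty).
\]
Now let $N\to\infty$.

\smallskip
\emph{Divergence: if $\sum\alpha_n=\infty$, then $\liminf X_n/x_n\le1$ a.s.} Put
\[
Z_N:=\sum_{n=1}^N\frac{\1_{\{X_n\le x_n\}}}{U_n(x_n)},\qquad\Sigma_N:=\Erw Z_N=\sum_{n=1}^N\alpha_n,\qquad J_{n,m}:=\frac{u_{m-n}(x_m)}{U_m(x_m)}.
\]
By \eqref{split},
\begin{equation}\label{second}
\Erw Z_N^2\ \le\ 2\sum_{1\le n\le m\le N}\alpha_nJ_{n,m}.
\end{equation}
Lemmata \ref{mono} and \ref{harnack} and the inequality $U_m\le(m/n)U_n$ provide $C_1>0$ such that
\begin{equation}\label{lam}
\lambda_m(y)\le\lambda_n(x)+C_1+C_1\lambda_n(x)\frac{m-n}n\qquad(1\le n\le m,\ x_*\le x\le y).
\end{equation}
Write $\beta_m:=\lambda_m(x_m)$, so that $\alpha_m=e^{1-\beta_m}/m$. By \eqref{lam}, $\lambda_k(x_m)\ge c\beta_mk/m$ for $1\le k\le m$. With $k=m-n\ge1$, this yields
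\begin{equation}\label{J}
J_{n,m}\ \le\ a_k(x_m)\ \le\ \frac ek\exp(-c\beta_mk/m).
\end{equation}
We split the pairs in \eqref{second} into four classes.
\begin{enumerate}
\item $m\le2n$ and $\beta_m\le\beta_n+2C_1$. Then $\alpha_n\le C\alpha_m$. Since $\sum_{n\le m}J_{n,m}\le1$, these pairs contribute at most $C\Sigma_N$.
\item $m\le2n$ and $\beta_m>\beta_n+2C_1$. Then $k>n/\beta_n$ by \eqref{lam}, so \eqref{J} gives $J_{n,m}\le C(\beta_n/n)\exp(-ck\beta_n/n)$. The sum of this over $k\ge1$ is bounded, so the contribution is at most $C\Sigma_N$.
\item $m>2n$ and $\beta_m>m/n$. Then $k>m/2$, and \eqref{J} gives $J_{n,m}\le Cn^{-1}e^{-cm/n}$. The contribution is again at most $C\Sigma_N$.
\item $m>2n$ and $\beta_m\le m/n$. Then $\lambda_k(x_m)\le\beta_m+\log2$, whence $\lambda_k(x_m)n/k\le4$. Lemma \ref{harnack} gives $u_k(x_m)\le Cu_m(x_m)$, that is, $J_{n,m}\le C\alpha_m$. The contribution is at most $C\Sigma_N^2$.
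\end{enumerate}
Thus $\Erw Z_N^2\le C(\Sigma_N+\Sigma_N^2)$. The Paley--Zygmund inequality gives $\Prob(Z_N\ge\Sigma_N/2)\ge c$ for large $N$. Hence $X_n\le x_n$ i.o.\ with positive probability, and the zero-one law of Section \ref{sec:back} yields the claim.

\smallskip
\emph{Conclusion.} Put $x^*:=2x_*$. By Lemma \ref{doubling}, convergence of the series is unaffected if $x_n$ is replaced by $tx_n$, as long as $tx_n\ge x_*$ eventually. Convergence therefore implies $X_n/x_n\to\infty$ a.s. Divergence implies $\liminf X_n/x_n\le1/2$ a.s., and even $\liminf X_n/x_n=0$ if $x_n\to\infty$. None of these statements is affected by adding $\Pi_nX_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\sum\eps_n<\infty$, part (b) follows from Theorem \ref{T1} and Lemmata \ref{regular}(a) and \ref{main}. For (a), the formula
\begin{equation}\label{pinv}
\frac1{p_n(b)}=\sum_{k=0}^n\exp\Big(\sum_{j=k}^{n-1}\varphi(b+m_j)\Big)
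\end{equation}
shows that $p_n(b)$ is nondecreasing in $b$. Fix $\eps\in(0,1)$ and apply Lemma \ref{main} at a regular level in $[b,(1+\eps)b]$, which exists by Lemma \ref{regular}(b). With Lemma \ref{mono}, we obtain for all large $b$ and all $n\ge1$
\[
a_n(e^b)\le C\big(p_n((1+\eps)b)+\eps_n\big),\qquad p_n(b)\le C\big(a_n(e^{(1+\eps)b})+\eps_n\big).
\]
By Theorem \ref{T1}, divergence of $\sum p_n(tb_n)$ implies that a.s.\ $\log X_n\le(1+\eps)tb_n$ i.o. Convergence implies that a.s.\ $\log X_n>tb_n/(1+\eps)$ eventually. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $1<\rho<s_*/\mu$. Since $m_j/j\to\mu$, we have $\varphi(b+m_j)\ge\rho/(j+b/\mu)$ for all $j$ and all large $b$. So \eqref{pinv} gives $p_n(b)\le Cn^{-1}(b/n)^{\rho-1}$ for large $b\le n$. For $\rho>s^*/\mu$ we obtain $p_n(b)\ge cn^{-1}(b/n)^{\rho-1}$ in the same way. It suffices to consider $\kappa>0$. Apply Theorem \ref{T2}(a) with $b_n=n/(\log n)^\kappa$ for large $n$.
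\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, only the estimate $u_n(e^b)\asymp\pi_n(b)$ needs proof. Put $\kappa:=1-\beta(1-1/r)$, where $\beta:=1$ under (C1), and where under (C2) the number $r\ge2$ is chosen so large that $\kappa<\beta$. In both cases $1/r\le\kappa<\beta$. Fix $\alpha\in(\kappa\vee\frac12,\beta)$ and put $r':=r\wedge2$, so that $\alpha r'>1$.

We apply Lemma \ref{corridor} for large $b$, with $y_k:=b+\mu k$ and $d_k:=y_k^\alpha$. By \eqref{count},
\[
\Delta\le C\int_{(b/2,\infty)}t^\alpha\,d(-\varphi)(t)\le C.
\]
H\"older's inequality gives $|\Erw^\pm\xi_{k+1}-\mu|\le C\oF(t_k^\pm)^{1-1/r}\le Cy_k^{\kappa-1}$. Hence $|\Erw^\pm S_k-\mu k|+2\log(k+2)\le d_k/2$ for all $k$. The von Bahr--Esseen inequality \cite{vBE} states that $\Erw|\sum_jW_j|^{r'}\le2\sum_j\Erw|W_j|^{r'}$ for independent centered $W_j$. We combine it with Doob's inequality on each of the ranges $2^ib\le y_k<2^{i+1}b$ and obtain
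\[
\Prob^\pm(T<\infty)\ \le\ C\sum_{i\ge0}(2^ib)^{1-\alpha r'}\ \to\ 0\qquad(b\to\infty).
\]
This proves $u_n(e^b)\ge c\pi_n(b)$.

For the converse, put $\Gamma_n:=\sup\{q_j(y)/\pi_j(y):j\le n,\ y\ge b_*\}$. This is finite if $F(b_*)>0$. Let $b\ge b_*$. On $\{T=k\}$ we have $b+S_k\le y_k+\mu l$ with $l:=\lceil(d_k+\xi_k^+)/\mu\rceil$. Moreover,
\[
\pi_k(b)\,\pi_l(y_k)\,\pi_{n-k}(y_k+\mu l)=\pi_{n+l}(b)\le\pi_n(b).
\]
Let $H(y,x):=\exp(\mu^{-1}\int_y^{y+x}\varphi(t)\,dt)$. Since $d_k\varphi(y_k)\le C$, we have $1/\pi_l(y_k)\le CH(y_k,\xi_k^+)$. Also $H(y,x)\le C$ for $0\le x\le y^\beta$. Lemma \ref{corridor} therefore gives
\[
\frac{q_n(b)}{\pi_n(b)}\le C+C\Gamma_n\,\omega(b),\qquad\omega(b):=\Prob^+(T<\infty)+\sum_{k\ge1}\Erw\big[H(y_k,\xi);\xi>y_k^\beta\big],
\]
with $C$ independent of the large number $b_*$.

Under (C1), $\varphi(t)\le r\mu/t$ for large $t$, so $H(y,x)\le(1+x/y)^r$ and the last series is $O(b^{1-r})$. Under (C2), $H(y,x)\le\exp(Cx^{1-\beta})$, so the series is at most $C\Erw[\xi^{1/\beta}\exp(C\xi^{1-\beta});\xi>b^\beta]$. In both cases $\omega(b)\to0$. For large $b_*$ we conclude that $\Gamma_n\le C+\Gamma_n/2$ for all $n$. Hence $u_n(e^b)\le q_n(b)\le C\pi_n(b)$.
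\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Fix $\rho\in(s^*/\mu,1)$, then $\mu'\in(s^*/\rho,\mu)$, and then $R$ with $\Erw(\xi\wedge R)>\mu'$. Choose $b$ with $F(b)\ge1/2$. Under $\Prob'$, let the pairs be independent, the $(k+1)$st being conditioned on $\eta_{k+1}\le b+\mu'k$. The laws of the $\xi_k\wedge R$ are then bounded by twice an integrable law, and their means tend to $\Erw(\xi\wedge R)$. By the strong law, $\sup_n\wh X_n\le\sum_ke^{b+\mu'k-S_k}<\infty$ $\Prob'$-a.s. Thus
\[
u_n(x)\ \ge\ \frac12\prod_{k<n}F(b+\mu'k)\ \ge\ cn^{-\rho}
\]
for some $x$. By Lemma \ref{doubling}, $u_n(x)\ge cn^{-\rho}$ then holds for every $x\ge x_*$.

Fix such an $x$. Let $r_n$ be the probability that the chain started at $x$ exceeds $x$ at all times $1,\dots,n$. By monotonicity in the initial state, the corresponding probability for any starting point in $[0,x]$ lies between $\Prob(Q>x)r_n$ and $r_n$. Decomposition at the last visit to $[0,x]$ up to time $n$ gives $\Prob(Q>x)r_nU_n(x)\le1$, so $r_n=O(n^{\rho-1})$. The gaps between visits are therefore stochastically dominated by iid variables with finite moments of every order $\vartheta\in(0,1-\rho)$. By the Marcinkiewicz--Zygmund strong law, the $j$th visit occurs at a time $o(j^{1/\vartheta})$ a.s. Let $\vartheta\uparrow1-\rho$ and $\rho\downarrow s^*/\mu$. For general $X_0$, replace $x$ by $x+1$.
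\end{proof}

\section{On the form of the test: examples}\label{sec:ex}

Throughout this section, $0<\mu<\infty$ and $b_n\uparrow\infty$.

\begin{Exa}
Let $\oF(t)=s/t$ for large $t$, where $s>\mu$, and let $\Erw|\xi|^r<\infty$ for some $r\in(1,2)$. Then $m_k=\mu k+O(k^{2-r})$ in \eqref{cent}, so $\pi_n(b)\asymp(b/(b+n))^{s/\mu}$. For $b_n\le n$, Theorem \ref{T2}(b) takes the Dvoretzky--Erd\H os form
\[
\Prob(\log X_n\le b_n\text{ i.o.})=1\quad\Longleftrightarrow\quad\sum_n\frac1n\Big(\frac{b_n}n\Big)^{s/\mu-1}=\infty.
\]
\end{Exa}

\begin{Exa}
Under the same moment condition, consider the boundary case $\oF(t)=(\mu/t)(1+\kappa/\log t)$ for large $t$. Theorem \ref{T3} applies, with
\[
\pi_n(b)\asymp\frac{b(\log b)^\kappa}{(b+n)(\log(b+n))^\kappa}.
\]
The chain is transient exactly when $\kappa>1$. In that case, for $b_n\le\sqrt n$,
\[
\Prob(\log X_n\le b_n\text{ i.o.})=1\quad\Longleftrightarrow\quad\sum_n\frac{(\log b_n)^{\kappa-1}}{n(\log n)^\kappa}=\infty.
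\]
This is a test of the type found in \cite{Pop}. In particular, $\log X_n\le n^\eps$ i.o.\ for every $\eps>0$.
\end{Exa}

\begin{Exa}
Let $\oF(t)\sim s(\log\log t)/t$ with $s>0$. For fixed $t>0$ we have $-\log\pi_n(tn)\sim(s/\mu)\log(1+\mu/t)\log\log n$ and $\sum_{k\le n}\pi_k(tn)\asymp n/\log\log n$. By Theorem \ref{T2}(a), with no further moment condition,
\[
\liminf_{n\to\infty}\frac{\log X_n}n=\frac\mu{e^{\mu/s}-1}\quad\text{a.s.}
\]
\end{Exa}

\begin{Exa}\label{counter}
We finally show that $s_*>\mu$ alone does not imply \eqref{test}. Let $M$ and $Q$ be independent, with $\Prob(\xi>t)=t^{-2}$ for $t\ge1$. Put $h_j:=2^{8^j}$ and $t_j:=h_j^2$, and let $\log Q$ take the values $t_1,t_2,\dots$ with $\oF(t_j)=1/h_j$. Then $\mu=2$ and $s_*=\infty$. For $j\ge2$, write $h=h_{j-1}$, so that $h_j=h^8$, and put
\[
b_n:=t_j-h^2\qquad\text{for }(j-1)h<n\le jh^8.
\]
For these $n$ we have $F(b_n+m_k)=1-1/h$ whenever $k<h^2/2$. Hence $p_n(b_n)\le Ch^{-1}(e^{-n/h}+e^{-h/2})$. The sum over these $n$ is at most $C(e^{-j}+jh^8e^{-h/2})$, so $\sum_np_n(b_n)<\infty$.

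On the other hand, the probability that $\eta_k\le t_j$ for all $k\le h^8$ tends to $1/e$ as $j\to\infty$. With probability tending to one, some $n\in((j-1)h,h^8]$ has $\eta_n=t_1$ and $\xi_n>2h^2$. If both events occur and $j$ is large, then $X_n\le h^8e^{t_j-2h^2}+e^{t_1}\le e^{b_n}$. So $\Prob(\log X_n\le b_n\text{ i.o.})\ge1/e$, and this probability equals one by Theorem \ref{T1}.
\end{Exa}

\end{document}
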